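\documentclass[a4paper,USenglish,numberwithinsect]{lipics-v2021}

\usepackage{tikz}
\title{There Is No Local Hanani--Tutte Theorem}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Mathematics of computing~Graphs and surfaces}
\keywords{local crossing number, odd crossing number, Hanani--Tutte theorem}
\nolinenumbers
\hideLIPIcs

\newcommand{\lcr}{\operatorname{lcr}}
\newcommand{\lpcr}{\operatorname{lpcr}}
\newcommand{\lacr}{\operatorname{lacr}}
\newcommand{\locr}{\operatorname{locr}}

\begin{document}

\maketitle

\begin{abstract}
We prove that the local crossing number of a graph is not bounded by any function of its local odd crossing number. There are $n$-vertex graphs that can be drawn in the plane so that each edge crosses at most one other edge an odd number of times, yet in all of their drawings some edge crosses $\Omega(\sqrt n)$ others. With zero in place of one, the graph would be planar, by the Hanani--Tutte theorem. We also prove that the local algebraic crossing number is not bounded in terms of the local odd crossing number, and that the local crossing number is unbounded on graphs drawn with at most two independent crossings per edge. Our examples use bundles of paths to decide which curves can afford to cross, and copies of $K_5$ minus an edge to decide what these curves separate.
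\end{abstract}

\section{Introduction}\label{sec:intro}

A graph is \emph{$k$-planar} if it can be drawn in the plane with at most $k$ crossings on each edge. It is \emph{$k$-odd-planar} if it can be drawn so that each edge crosses at most $k$ other edges an odd number of times. For $k=0$ the two notions agree, by the Hanani--Tutte theorem~\cite{Hanani,Tutte}. Is there a function $g$ such that every $k$-odd-planar graph is $g(k)$-planar? We show that there is none, already for $k=1$. Two edges are \emph{independent} if they have no common end.

\begin{theorem}\label{thm:main}
For every integer $\ell\ge1$, some $1$-odd-planar graph with at most $650\ell^2$ vertices has, in each of its drawings, an edge that crosses more than $\ell$ distinct edges independent of it.
\end{theorem}

The gap is thus polynomial in the size of the graph. It persists under stronger hypotheses: in our $1$-odd-planar drawing, adjacent edges do not cross, two edges cross at most twice, and when they cross twice, the two crossings have opposite signs.

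To state two further results, give each pair of edges of a drawing one of four costs: its number of crossings; $1$ if it crosses and $0$ otherwise; the absolute value of its signed number of crossings; or its number of crossings modulo two. Take the least $k$ such that, in some drawing of $G$, the pairs containing any given edge cost at most $k$ in total. This defines, in order, the \emph{local crossing number} $\lcr(G)$ and its \emph{pair}, \emph{algebraic}, and \emph{odd} versions $\lpcr(G)$, $\lacr(G)$, and $\locr(G)$. A subscript, as in $\lcr_-$, means that only independent pairs are counted. Clearly, $\locr\le\lacr\le\lcr$ and $\locr\le\lpcr\le\lcr$, and the same holds with subscripts. The graphs of Theorem~\ref{thm:main} have $\lacr\le1$ and $\lpcr_->\ell$.

\begin{theorem}[Section~\ref{sec:algebraic}]\label{thm:algebraic}
For every integer $\ell\ge1$, some graph with $O(\ell^2)$ vertices has $\locr\le1$ and $\lacr>\ell$.
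\end{theorem}

\begin{theorem}[Section~\ref{sec:adjacent}]\label{thm:adjacent}
For every integer $\ell\ge2$, some graph with $\ell^{O(\ell)}$ vertices has $\lcr_-\le2$ and $\locr>\ell$.
\end{theorem}

It is known that $\lcr$ is bounded by a function of $\lpcr$. By Theorems~\ref{thm:main} and~\ref{thm:adjacent}, it is bounded by none of the six other variants. Theorem~\ref{thm:adjacent} also shows that, for each of the four costs, ignoring adjacent pairs changes the parameter by an unbounded amount. We do not determine the largest local crossing number of an $n$-vertex $1$-odd-planar graph, which lies between $\Omega(\sqrt n)$ and $O(n)$.

\subsection{Related works}

When crossings are counted over the whole drawing, parity does give a bound. Pach and T\'oth~\cite{PachToth} proved that the crossing number is at most quadratic in the odd crossing number, and Pelsmajer, Schaefer, and \v{S}tefankovi\v{c}~\cite{PSSindependent} extended this to the independent odd crossing number. The crossing number and the odd crossing number can differ~\cite{PSSodd,Toth}, by a constant factor in these examples; see also~\cite{GJRW} and the survey~\cite{Survey}.

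We trace the corresponding local questions to Ackerman and Schaefer~\cite{AckermanSchaefer}. An exponential bound on $\lcr$ in terms of $\lpcr$ follows from work of Schaefer and \v{S}tefankovi\v{c}~\cite{SchaeferStefankovic}, and Fox, Pach, and Suk~\cite{FoxPachSuk} reduced it to a cubic one. For $\locr$, the existence of a bound was open, to our knowledge, even when $\locr=1$. Edge counts do not distinguish the two notions in that case. Karl and T\'oth~\cite{KarlToth} proved that $1$-odd-planar graphs have at most $5n-9$ edges, and Alm\'asi and T\'oth~\cite{AlmasiToth} recently improved this to $4n-8$, the bound for $1$-planar graphs.

Whether crossings of adjacent edges can be ignored is a question that goes back to Tutte~\cite{Tutte}. Fulek, Pelsmajer, Schaefer, and \v{S}tefankovi\v{c}~\cite{FPSS} showed that ignoring them can change the odd crossing number. For the ordinary crossing number, the question remains open, and Theorem~\ref{thm:adjacent} answers only its local version. If these crossings are counted, they can be removed at a bounded cost per edge, as shown by Hoffmann, Liu, Reddy, and T\'oth~\cite{HLRT}.

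We use two standard devices. One is the finger move of van Kampen~\cite{vanKampen}. The other is to protect an edge from crossings by replacing it with many parallel paths.

\subsection{Overview}

Consider a barrier made of a single edge $d$ followed by a thick cable $K$. Two things must get across it: a single edge $e$, and a large family $F$ of long paths. If each edge can only afford a few crossings, then $e$ must cross $d$, and most of $F$ must cross $K$. We place their ends in the opposite order, so that $e$ must cross most of $F$ once before the barrier and once after it (Figure~\ref{fig:main}). These crossings are many, but they cancel in pairs.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.92,
  vtx/.style={circle,fill,inner sep=1.2pt},
  sub/.style={circle,fill,inner sep=0.7pt},
  lbl/.style={font=\scriptsize}]
\newcommand\common{%
  \coordinate (x2) at (-2.6,1.9); \coordinate (p2) at (-2.6,0); \coordinate (y2) at (-2.6,-1.9);
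  \coordinate (x1) at (2.6,1.9);  \coordinate (p1) at (2.6,0);  \coordinate (y1) at (2.6,-1.9);
  \coordinate (m) at (-1.5,0);
  \draw[line width=2pt,gray] (x2)--(y2) (x1)--(y1);
  \draw (p2)--(m);
  \foreach \y in {-0.4,0,0.4} {
    \draw[gray] (m)--(-1,\y)--(1.6,\y)--(p1);
    \node[sub] at (-0.1,\y) {}; \node[sub] at (0.7,\y) {};}
  \foreach \x in {-0.5,0.3,1.1} {
    \draw[gray] (x2)--(\x,1.3)--(\x,-1.3)--(y2);
    \node[sub] at (\x,0.2) {}; \node[sub] at (\x,-0.2) {};}
  \foreach \p in {x1,x2,y1,y2,p1,p2,m} \node[vtx] at (\p) {};
  \node[lbl,left] at (x2) {$x_2$}; \node[lbl,left] at (p2) {$p_2$}; \node[lbl,left] at (y2) {$y_2$};
  \node[lbl,right] at (x1) {$x_1$}; \node[lbl,right] at (p1) {$p_1$}; \node[lbl,right] at (y1) {$y_1$};
  \node[lbl] at (-1.62,0.22) {$m$}; \node[lbl] at (-2.3,0.2) {$d$};
  \node[lbl] at (2.1,-0.45) {$K$}; \node[lbl] at (0.6,1.65) {$F$}; \node[lbl] at (2.05,1.4) {$e$};}
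\begin{scope}
  \common
  \draw[thick,rounded corners=2pt] (x1)--(1.9,0.8)--(-2,0.8)--(-2,-1)--(1.9,-1)--(y1);
  \node at (0,-2.3) {(a)};
\end{scope}
\begin{scope}[xshift=7.2cm]
  \common
  \draw[thick,rounded corners=2pt] (x1)--(1.9,0.8)--(1.25,0.8)--(1.25,-0.7)--(0.95,-0.7)--(0.95,0.8)
   --(0.45,0.8)--(0.45,-0.7)--(0.15,-0.7)--(0.15,0.8)--(-0.35,0.8)--(-0.35,-0.7)--(-0.65,-0.7)
   --(-0.65,0.8)--(-2,0.8)--(-2,-1)--(1.9,-1)--(y1);
  \node at (0,-2.3) {(b)};
\end{scope}
\end{tikzpicture}
\caption{The edge $e$ crosses each path of $F$ twice (a), and both crossings can be put on one edge (b). The rest of the graph lies outside the rectangle and has no crossings.}
\label{fig:main}
\end{figure}

An \emph{$(a,b)$-bundle} between two vertices consists of $a$ internally disjoint paths between them, its \emph{strands}, each with $b$ edges. Its inner vertices have degree two in the whole graph. To \emph{thicken} an edge $M$ times is to replace it with an $(M,2)$-bundle. We force the order of the ends with the following graph.

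\begin{definition}
The \emph{separator} is the complete graph on $\{p,q,x,y,z\}$ minus the edge $pq$. Its \emph{chord} is the edge $xy$. Its eight other edges form its \emph{wheel}, with hub $z$ and rim $p,x,q,y$. Its \emph{equator} is the cycle $xyz$.
\end{definition}

A drawn cycle $Z$, which may cross itself, splits the rest of the sphere into two \emph{sides}: two points are on opposite sides if a generic arc between them crosses $Z$ an odd number of times. In a subdivision of a graph, the paths that replace the edges are the \emph{branches}.

\begin{lemma}[Section~\ref{sec:prelim}]\label{lem:separator}
Draw a subdivision of the separator so that any two vertex-disjoint branches cross an even number of times. Then $p$ and $q$ lie on opposite sides of the equator.
\end{lemma}

Fix $\ell\ge1$, and let $r=2\ell+1$. Take two separators, with vertices indexed by $1$ and $2$, and identify $q_1$ and $q_2$ into a vertex $o$. Keep the chord $e=x_1y_1$, and replace the chord $x_2y_2$ with an $(r,r)$-bundle $F$. Add a vertex $m$, the edge $d=p_2m$, and an $(r,r)$-bundle $K$ between $m$ and $p_1$. Finally, thicken each of the sixteen wheel edges $39\ell^2$ times. Call the result $G_\ell$.

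\begin{proposition}[Section~\ref{sec:drawing}]\label{prop:drawing}
The graph $G_\ell$ has a drawing in which adjacent edges do not cross, each edge crosses at most one other edge exactly once, and every other crossing pair of edges crosses exactly twice, with opposite signs.
\end{proposition}

\begin{proposition}[Section~\ref{sec:obstruction}]\label{prop:obstruction}
In every drawing of $G_\ell$, some edge crosses more than $\ell$ distinct edges independent of it.
\end{proposition}

For Proposition~\ref{prop:obstruction}, we suppose otherwise and keep one well-chosen strand of each bundle. The two equators are then disjoint closed curves. By Lemma~\ref{lem:separator}, each of them separates $m$ from the other, which is impossible.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The graph $G_\ell$ has $10+2r(r-1)+16\cdot39\ell^2\le646\ell^2$ vertices. Proposition~\ref{prop:drawing} gives $\locr(G_\ell)\le\lacr(G_\ell)\le1$, and Proposition~\ref{prop:obstruction} gives $\lpcr_-(G_\ell)>\ell$.
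\end{proof}

Theorem~\ref{thm:algebraic} comes from a variant in which the two crossings are forced to have the same sign. For Theorem~\ref{thm:adjacent}, we let $e$ and $F$ end at a common vertex, so that their crossings are not counted, and we iterate with larger and larger bundles.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. We draw them in the plane or, equivalently, on the sphere. Edges are simple arcs with no vertex in their interior. Two edges have finitely many common interior points, each a transverse crossing that lies on no third edge. Once two curves are oriented, each of their crossings has a sign, and the sum of these signs is their \emph{signed number of crossings}. Two edges form an \emph{odd pair} if they cross an odd number of times. The \emph{rotation} at a vertex is the cyclic order of the edges around it.

We use three known results. The first two remain true when edges may cross themselves, since a self-crossing can be smoothed without changing the other crossings or the rotations. We may therefore apply them to the branches of a drawn subdivision.

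\begin{lemma}[van Kampen~\cite{vanKampen}, Hanani~\cite{Hanani}]\label{lem:vankampen}
In every drawing of $K_5$, the total number of crossings between independent edges is odd.
\end{lemma}

\begin{lemma}[Weak Hanani--Tutte theorem~\cite{CairnsNikolayevsky,PSSeven}]\label{lem:weak}
A graph drawn in the plane with no odd pair has a plane embedding with the same rotations.
\end{lemma}

\begin{lemma}[Haxell~\cite{Haxell}]\label{lem:haxell}
Let $\Delta\ge1$. If the vertices of a graph of maximum degree at most $\Delta$ are partitioned into classes of size at least $2\Delta$, then some independent set contains a vertex of each class.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:separator}]
Add a generic arc from $p$ to $q$ to obtain a drawing of $K_5$. The edges independent of $pq$ are the three edges of the equator, and every other independent pair crosses an even number of times. By Lemma~\ref{lem:vankampen}, the arc crosses the equator an odd number of times.
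\end{proof}

Let $f$ be a strand drawn as a simple arc, and let an edge $e$ cross it at a point $c$. Let $\gamma$ be a subarc of $f$ from $c$ to an interior point of an edge that is not a crossing, and assume that $e$ meets $\gamma$ only at $c$. To \emph{slide} $c$ along $\gamma$ is to replace a short piece of $e$ at $c$ with a detour that follows one side of $\gamma$, crosses $f$ at the end of $\gamma$, and returns along the other side. The edge $e$ remains a simple arc, and its crossing with $f$ keeps its sign. The inner vertices of $f$ have degree two, so the only other change is that each crossing of $\gamma$ with another edge creates two crossings of $e$ with that edge, with opposite signs.

\section{The crossings cancel}\label{sec:drawing}

\begin{proof}[Proof of Proposition~\ref{prop:drawing}]
On the sphere, take a rectangle with left side $x_2p_2y_2$ and right side $x_1p_1y_1$, both read from top to bottom. These sides are four of the rim edges. Place $o$ outside the rectangle and join it to the four corners. For $i=1,2$, the cycle $o\,x_ip_iy_i$ bounds a region outside the rectangle, in which we draw $z_i$ and its four edges. The wheels have no crossings, and we draw their thickened edges close to them.

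Inside the rectangle, draw $d$ horizontally from $p_2$ to $m$. Draw the strands $\kappa_1,\dots,\kappa_r$ of $K$ from $m$ to $p_1$, numbered from top to bottom. Draw the strands $f_1,\dots,f_r$ of $F$ from $x_2$ to $y_2$, numbered from left to right, so that they cross $K$ in an $r\times r$ grid. Place the inner vertices so that the crossing of $\kappa_i$ and $f_j$ lies on the $j$th edge of $\kappa_i$ and on the $i$th edge of $f_j$. Each edge of $K\cup F$ now has exactly one crossing.

Draw $e$ as in Figure~\ref{fig:main}(a). It leaves $x_1$ and passes above $K$ from right to left, crossing the first edge of each $f_j$. It then crosses $d$, passes below $K$ from left to right, crossing the last edge of each $f_j$, and ends at $y_1$. Its two crossings with $f_j$ have opposite signs.

For each $j$, slide the first of these crossings along $f_j$ to a point of the last edge of $f_j$, after the crossing with $\kappa_r$ and before the second crossing with $e$. The subarcs used are pairwise disjoint, so the slides do not interfere (Figure~\ref{fig:main}(b)). Now $e$ crosses the last edge of each $f_j$ twice, and each edge of $K$ twice, always with opposite signs. The only other crossing pairs are $\{e,d\}$ and the pairs of the grid. Each of them crosses once, and no edge belongs to two of them. All the crossing pairs are independent.
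\end{proof}

\section{The crossings cannot be removed}\label{sec:obstruction}

This section proves Proposition~\ref{prop:obstruction}. Assume for a contradiction that $G_\ell$ is drawn so that each edge crosses at most $\ell$ distinct edges independent of it.

\subsection{Selecting strands}

\begin{lemma}\label{lem:selection}
We can select $d$, $e$, a strand $f$ of $F$, a strand $\kappa$ of $K$, and one strand of each thickened wheel edge, so that:
\begin{enumerate}
\item $f$ crosses neither $d$ nor $e$, and $\kappa$ does not cross $e$;
\item no edge of a selected wheel strand crosses a selected edge independent of it, except possibly within the same strand.
\end{enumerate}
\end{lemma}

\begin{proof}
The edges $d$ and $e$ are independent of all edges of $F$, so together they cross at most $2\ell<r$ of its strands. This gives $f$. Likewise, $e$ is independent of all edges of $K$, which gives $\kappa$.

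Select the sixteen wheel strands one at a time. Before each choice, at most $2+2r+30=4\ell+34$ edges have been selected. Each of them crosses at most $\ell$ edges independent of it, so they exclude at most $\ell(4\ell+34)<39\ell^2$ strands. Some strand remains.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:obstruction}}

\begin{proof}[Proof of Proposition~\ref{prop:obstruction}]
Apply Lemma~\ref{lem:selection}. The selected edges contain subdivisions of both separators, with chords $e$ and $f$. Let $Z_1$ and $Z_2$ be their equators. In each subdivision, vertex-disjoint branches do not cross, by item~2. So, by Lemma~\ref{lem:separator}, the vertices $p_i$ and $o$ lie in distinct components of the complement of $Z_i$.

The cycles $Z_1$ and $Z_2$ have no common vertex and, by items~1 and~2, do not cross. So they are disjoint as subsets of the sphere. For the same reasons, $Z_1$ is disjoint from $\kappa$, which joins $p_1$ to $m$, and from the selected strand joining $o$ to the vertex $x_2$ of $Z_2$. Hence $Z_1$ separates $m$ from $Z_2$. Similarly, $Z_2$ is disjoint from $d$, which joins $p_2$ to $m$, and from the selected strand joining $o$ to the vertex $x_1$ of $Z_1$. Hence $Z_2$ separates $m$ from $Z_1$.

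Follow an arc from $m$ until it first meets $Z_1\cup Z_2$. It reaches one of the two curves without meeting the other, a contradiction.
\end{proof}

\section{Parity does not control signed crossings}\label{sec:algebraic}

This section proves Theorem~\ref{thm:algebraic}. Let $n=10\ell+1$ and $M=6\ell$. Take the grid with three rows $a_0\cdots a_n$, $b_0\cdots b_n$, $c_0\cdots c_n$, from top to bottom, and columns $a_jb_jc_j$, from left to right. Add a vertex $s$ on its left, adjacent to $a_0,b_0,c_0$, and a vertex $t$ on its right, adjacent to $a_n,b_n,c_n$. Call this plane graph $Q$.

The graph $Q$ is $3$-connected. Indeed, after deleting two vertices, some row is intact. That row is joined to every intact column, and to $s$ and $t$ if they remain. Every other remaining vertex lies in a column containing a deleted vertex, and the second deleted vertex lies on at most one side of that column. On the other side, our vertex has a neighbor that belongs to an intact column, or is a remaining vertex among $s$ and $t$.

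Let $A_\ell$ be obtained from $Q$ by thickening every edge $M$ times, and then adding the edges $e=a_0c_n$ and $e'=c_0a_n$ and an $(n,3M)$-bundle $F$ between $s$ and $t$. It has $O(\ell^2)$ vertices. Theorem~\ref{thm:algebraic} follows from the next two lemmas.

\begin{lemma}
We have $\locr(A_\ell)\le1$.
\end{lemma}

\begin{proof}
Embed the thickened $Q$ on the sphere. Its outer face is a disk, with $s,a_0,\dots,a_n,t,c_n,\dots,c_0$ in this order on the boundary. Draw $e$ and $e'$ in this disk, crossing once. They cut it into four sectors, which meet the boundary at $s$, along the top row, at $t$, and along the bottom row. The half of $e$ at $a_0$ separates the first two sectors, and the half of $e$ at $c_n$ separates the last two.

Draw the strands $f_1,\dots,f_n$ of $F$ side by side from $s$, across $e$, into the top sector. There, $f_j$ goes to the boundary between $a_{j-1}$ and $a_j$. It traverses the grid between columns $j-1$ and $j$, crossing once each of the $3M$ strands that join these columns, and enters the bottom sector. The strands then run side by side across $e$ again, and end at $t$. They do not cross each other.

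Place the inner vertices of $f_j$ so that each of its edges has one crossing with the grid. Its crossings with $e$ lie on its first and last edges. Slide the first one to the last edge, stopping before the second. Now $e$ crosses every edge other than $e'$ an even number of times. The odd pairs are $\{e,e'\}$ and the crossing pairs between $F$ and the grid, and no edge belongs to two of them.
\end{proof}

\begin{lemma}
We have $\lacr(A_\ell)>\ell$.
\end{lemma}

\begin{proof}
Say that two edges \emph{conflict} if their signed number of crossings is not zero. Assume that $A_\ell$ is drawn in the plane so that each edge conflicts with at most $\ell$ others.

Among the strands of the thickened edges, discard those containing an edge that conflicts with $e$ or $e'$. At least $4\ell$ strands remain in each bundle. Join two remaining strands if an edge of one conflicts with an edge of the other. This gives a graph of maximum degree at most $2\ell$. By Lemma~\ref{lem:haxell}, we can select one strand per bundle with no two joined. We identify $Q$ with the resulting subdivision. Each branch has signed number of crossings zero with every other branch, and with $e$ and $e'$.

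By Lemma~\ref{lem:weak}, the rotations of $Q$ are those of a plane embedding. As $Q$ is $3$-connected, Whitney's theorem~\cite{Whitney} shows that they are those of the embedding that defines $Q$, possibly after reflecting the plane.

Let $C$ be the oriented cycle that follows $a_0b_0c_0$, then $e'$, then $a_nb_nc_n$, then $e$. It consists of ten edges of $A_\ell$. Let $P$ be the oriented path $s\,b_0\cdots b_n\,t$ of $Q$. The cycle $C$ traverses both end columns from top to bottom. So, by the rotations at $b_0$ and $b_n$, the path $P$ crosses $C$ at these two vertices with the same sign. The signs of all its other crossings with $C$ sum to zero. Hence the winding numbers of $C$ around $s$ and $t$ differ by two.

Each strand of $F$ therefore has signed number of crossings $\pm2$ with $C$, and contains an edge that conflicts with an edge of $C$. But the edges of $C$ conflict with at most $10\ell<n$ edges in total, a contradiction.
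\end{proof}

\section{Adjacent crossings cannot be ignored}\label{sec:adjacent}

This section proves Theorem~\ref{thm:adjacent}. Let $L=\ell+1$ and $n_i=(4\ell)^i$. Take separators indexed by $0,\dots,L$, and identify all the vertices $y_i$ into a vertex $v$. Keep the chord $e=x_0v$, and let $B_0$ be the bundle whose only strand is $e$. Then:
\begin{itemize}
\item for $1\le i\le L$, replace the chord $x_iv$ with an $(n_i,2)$-bundle $B_i$;
\item for $1\le i\le L$, add a path $K_i$ with $n_{i-1}$ edges from $q_i$ to $q_0$;
\item for $1\le i<L$, add a path $D_i$ with $n_{i-1}$ edges from $p_i$ to $q_{i+1}$.
\end{itemize}
The added paths have new inner vertices. Call the edges of the $B_i$, $K_i$, and $D_i$ \emph{light}, and let $T$ be their number. Add the edge $p_0q_1$. Thicken this edge and all wheel edges $M=\ell(T+16L+18)+1$ times, and call the result $H_\ell$. As $T=O(n_L)$, it has $\ell^{O(\ell)}$ vertices. Theorem~\ref{thm:adjacent} follows from the next two lemmas.

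\begin{lemma}
We have $\lcr_-(H_\ell)\le2$.
\end{lemma}

\begin{proof}
We first embed $H_\ell$ without the bundles $B_i$, treating each thickened edge as a single curve. Draw the rim of wheel~$0$ as the boundary of a disk, with $v$ at the bottom, $p_0$ on the left, $x_0$ at the top, and $q_0$ on the right. Draw its hub outside the disk.

Inside the disk, draw wheels $1,\dots,L$ as narrow petals rising from $v$, from left to right. Petal $i$ has $q_i$ at its tip, the edge $q_iv$ as its left side, and the path $q_ix_ip_iv$ as its right side. Draw $p_0q_1$ to the left of the first petal, and $D_i$ in the gap between petals $i$ and $i+1$. Draw $K_i$ over all later petals and all later paths $K_j$. This embedding has the following faces, among others:
\begin{itemize}
\item $R_0$, bounded by $q_1p_0x_0q_0$ and $K_1$;
\item for $1\le i<L$, a face $R_i$ bounded by $K_i$, $q_ix_ip_i$, $D_i$, and $K_{i+1}$;
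\item for $1\le i<L$, a face $S_i$ bounded by $D_i$ and $q_{i+1}vp_i$;
\item $R_L$, bounded by $K_L$ and $q_Lx_Lp_Lvq_0$.
\end{itemize}

For $0\le i\le L-2$, draw the strands of $B_i$ from $x_i$ through $R_i$, across $K_{i+1}$, through $R_{i+1}$, across $D_{i+1}$, and through $S_{i+1}$ to $v$. Draw those of $B_{L-1}$ through $R_{L-1}$, across $K_L$, and through $R_L$ to $v$. Draw those of $B_L$ in $R_L$. The paths crossed by $B_i$ have $n_i$ edges each, so distinct strands can cross them on distinct edges. For $i\ge1$, place the inner vertex of each strand of $B_i$ close to $x_i$, so that its first edge has no crossing.

Two strands can then cross only on edges incident to $v$. So each edge of a bundle $B_i$ has at most two independent crossings, each edge of a path $K_i$ or $D_i$ has one, and the other edges have none.
\end{proof}

\begin{lemma}
We have $\locr(H_\ell)>\ell$.
\end{lemma}

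\begin{proof}
Assume that $H_\ell$ is drawn so that each edge is in at most $\ell$ odd pairs. For $1\le i<L$, select a strand of $B_i$ with no edge that forms an odd pair with $e$ or with an edge of $K_i\cup D_i$. This is possible because $\ell(2n_{i-1}+1)<n_i$. Next, select one strand for each of the $8L+9$ thickened edges, one at a time, so that none of its edges forms an odd pair with a light edge or with an edge of a strand selected earlier. Fewer than $M$ strands are excluded at each step. From now on, a thickened edge stands for its selected strand.

For $0\le i<L$, this gives a subdivision of separator $i$. Let $Z_i$ be its equator. By Lemma~\ref{lem:separator}, the vertices $p_i$ and $q_i$ lie on opposite sides of $Z_i$. We claim that, for $1\le i<L$, the vertices $q_i$ and $q_{i+1}$ lie on the same side of $Z_0$.

Take a small circle around $v$ that encloses no crossing and no other vertex, crosses each edge at $v$ once, and meets no other edge. The \emph{trace} of a path ending at $v$ is its point on this circle. The cycle $Z_i$ cuts the circle into two open arcs, one on each side of $Z_i$. Let $I$ be the arc on the side of $p_i$.

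Consider the following three paths to $v$:
\begin{enumerate}
\item from $q_i$ along $K_i$, then $q_0x_0$, then $e$;
\item from $q_i$ along $K_i$, then $q_0z_0$, then $z_0v$;
\item from $p_i$ along $D_i$, then $q_{i+1}v$.
\end{enumerate}
Each of them shares only the vertex $v$ with $Z_i$ and, by our selection, crosses $Z_i$ an even number of times. So the traces of the first two lie on the side of $q_i$, outside $I$, while the trace of the third lies in $I$. The first two traces are the only points of $Z_0$ on the circle. Hence $I$ is disjoint from $Z_0$.

One end of $I$ is the trace of $z_iv$. Go from $q_{i+1}$ along $q_{i+1}v$ to the circle, then within $I$ to that end, then along $z_iv$ back to $z_i$, and finally along $z_iq_i$. This curve avoids the vertices of $Z_0$. Each of the three selected strands that it uses crosses $Z_0$ an even number of times, and its part on the circle misses $Z_0$. This proves the claim.

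The strand $p_0q_1$ also crosses $Z_0$ an even number of times. So $q_1,\dots,q_L$ all lie on the same side of $Z_0$ as $p_0$, opposite to $q_0$. Hence each $K_i$ crosses $Z_0$ an odd number of times. It crosses each of the strands $x_0z_0$ and $z_0v$ an even number of times, so one of its edges forms an odd pair with $e$. The paths $K_i$ are edge-disjoint, so $e$ is in at least $L>\ell$ odd pairs, a contradiction.
\end{proof}

\paragraph*{AI Statement}

The proofs and the text of this paper were produced by an AI system.

\end{document}
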